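\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem*{thm-intro}{Theorem}
\theoremstyle{definition}
\newtheorem{Ex}[Theorem]{Example}
\newtheorem{Obs}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\TP}{T\mathbb{P}^3}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathscr{F}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}

\title[Degree two distributions with locally free tangent sheaf]
{Degree two distributions on the projective three-space with locally free tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Calvo-Andrade, Corr\^ea and Jardim, of the codimension one distributions of degree 2 on $\PP$ whose tangent sheaf is locally free and whose singular scheme is reduced up to deformation. A single linkage shows that the singular scheme lies on no quadric. The possible tangent sheaves, singular schemes and sub-foliations are then deduced from this fact.
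\end{abstract}

\maketitle

\section{Introduction}

Codimension one foliations of low degree on projective spaces were classified by Jouanolou \cite{J} in degrees 0 and 1, and by Cerveau and Lins Neto \cite{CL} in degree 2. Calvo-Andrade, Corr\^ea and Jardim \cite{CCJ} dropped the integrability condition and organized distributions on $\PP$ by their tangent sheaves and singular schemes. Galeano, Jardim and Muniz \cite{GJM} later completed this program in degree 2.

The purpose of this note is to give a simpler proof of the main classification theorem of \cite{CCJ}, Theorem 9.5 there. We work over $\mathbb{C}$ and write $\cO=\cO_{\PP}$. A \emph{curve} is a closed subscheme of $\PP$ of pure dimension 1 without embedded points. As in \cite{CCJ}, a curve is called \emph{reduced up to deformation} if some irreducible component of the Hilbert scheme containing it has a reduced curve as its general member.

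\begin{thm-intro}
Let $Z$ be the singular scheme of a codimension one distribution $\sF$ of degree $2$ on $\PP$. Suppose that $T_\sF$ is locally free and that $Z$ is reduced up to deformation. Then one of the following holds.
\begin{enumerate}
\item[(1a)] $T_\sF\simeq\cO(1)\oplus\cO(-1)$, and $Z$ is connected, of degree $7$ and arithmetic genus $5$.
\item[(1b)] $T_\sF\simeq\cO\oplus\cO$, and $Z$ is connected, of degree $6$ and arithmetic genus $3$.
\item[(2a)] $T_\sF$ is a null-correlation bundle, and $Z$ is connected, of degree $5$ and arithmetic genus $1$.
\item[(2b)] $T_\sF$ is an instanton bundle of charge $2$, and $Z$ is the disjoint union of a line and a twisted cubic, or a flat limit of such unions.
\end{enumerate}
In cases \textup{(2a)} and \textup{(2b)} the bundle $T_\sF$ is stable, and $T_\sF(1)$ has sections whose zero scheme consists of two, respectively three, skew lines. These sections define sub-foliations of degree $2$ which are singular along those lines.

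Conversely, every bundle in the list admits an injective morphism to $\TP$ with torsion free cokernel, and each of the four cases occurs with $Z$ smooth.
\end{thm-intro}

The proof in \cite{CCJ} runs through the possible values of $c_2(T_\sF)$. It uses a bound for the singularities of plane foliations, results of Hartshorne \cite{H1,H2} and Chang \cite{Ch} on rank 2 sheaves with small Chern classes, and the description by Nollet and Schlesinger \cite{NS} of the Hilbert schemes of curves of degree 4. Existence in case (2b) rests on the classification of distributions of degrees 0 and 1. The treatment in \cite{GJM} covers all distributions of degree 2, and adds to these tools the spectrum of a reflexive sheaf and a classification of foliations by curves of degree 1. At the end of that classification, its authors find by inspecting the spectra that $Z$ never lies on a quadric.

Our proof goes in the opposite direction. Under the hypotheses of the Theorem, we show first that $Z$ lies on no quadric. Otherwise a quadric and a cubic would link $Z$ to a double line of genus $-2$, and this is incompatible with $Z$ being cut out by cubics (Section \ref{sec:sing}). Equivalently, $H^1(T_\sF(-2))=0$. This one vanishing forces $T_\sF$ to be split or an instanton bundle, and it also produces the skew lines (Section \ref{sec:bundles}). The classification follows in Section \ref{sec:class}, and existence is proved in Section \ref{sec:exist}.

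None of the classification results quoted above is used. We need only textbook facts: Riemann--Roch, Serre duality, Bott's formula, Castelnuovo--Mumford regularity, generic smoothness, the Hilbert--Burch theorem, the basic isomorphism of linkage, and the equivalence of the usual definitions of instanton bundles.

\section{Codimension one distributions on $\PP$}\label{sec:sing}

A codimension one distribution $\sF$ of degree 2 on $\PP$ is an exact sequence
\begin{equation}\label{eq:dist}
0\longrightarrow T_\sF\stackrel{\phi}{\longrightarrow}\TP\stackrel{\omega}{\longrightarrow} I_Z(4)\longrightarrow 0,
\end{equation}
where $Z=\sing(\sF)$ has dimension at most 1. In coordinates, $\omega=\sum A_i\,dz_i$, where $A_0,\dots,A_3$ are cubic forms without common factor such that $\sum z_iA_i=0$. These cubics generate the sheaf $I_Z(3)$. By the Auslander--Buchsbaum formula, $T_\sF$ is locally free if and only if $Z$ is a curve or is empty.

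In this section we assume that $E:=T_\sF$ is locally free, and we put $c:=c_2(E)$.

\subsection{Numerical invariants of the singular locus}

Like every rank 2 bundle on $\PP$ with $c_1=0$, the bundle $E$ satisfies $E^\vee\simeq E$ and
\begin{equation}\label{eq:RR}
\chi(E(t))=2\binom{t+3}{3}-c\,(t+2),\qquad H^i(E(t))^\vee\simeq H^{3-i}(E(-4-t)).
\end{equation}
Sequence \eqref{eq:dist} and the Euler sequence then give
\begin{equation}\label{eq:hilb}
\chi(\cO_Z(t))=(6-c)\,t+2c-2 .
\end{equation}
This polynomial is not zero, so $Z$ is a curve of degree $6-c$ and arithmetic genus $3-2c$. Since $H^0(\TP(-2))=0$ and $H^1(\TP(t))=0$ for all $t$, we also obtain
\begin{equation}\label{eq:coh}
H^0(E(-2))=0,\qquad H^1(E(-2))\simeq H^0(I_Z(2)),\qquad h^1(I_Z)\le h^2(E(-4))=h^1(E).
\end{equation}

For any reduced curve $W$, the number $h^0(\cO_W)$ counts connected components. Hence
\begin{equation}\label{eq:red}
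\chi(\cO_W)\le \deg W,\quad\text{with equality only if $W$ is a disjoint union of lines.}
\end{equation}

\begin{Lemma}\label{lem:c}
If $Z$ is reduced up to deformation, then $c\le2$.
\end{Lemma}

\begin{proof}
Some reduced curve has the Hilbert polynomial \eqref{eq:hilb}, so $2c-2\le 6-c$ by \eqref{eq:red}.
\end{proof}

\subsection{Quadrics containing the singular locus}

We recall the following result of Peskine and Szpiro \cite{PS}; see also \cite[Theorem 21.23]{E}. If a curve $Z$ is contained in a complete intersection curve $X$ of type $(a,b)$, then the ideal $(I_X:I_Z)$ defines a possibly empty curve $Z'$, and
\[ I_Z/I_X\simeq\omega_{Z'}(4-a-b). \]

\begin{Prop}\label{prop:quadric}
If $c\le2$, then $Z$ lies on no quadric. Equivalently, $H^1(E(-2))=0$.
\end{Prop}

\begin{proof}
Suppose that $Z$ lies on a quadric. A general linear combination of the $A_i$ has no factor in common with it, so $Z$ is contained in a complete intersection curve $X$ of type $(2,3)$. Let $Z'$ be the linked curve, so that $I_Z/I_X\simeq\omega_{Z'}(-1)$. Since $I_Z(3)$ is globally generated, so is its quotient $\omega_{Z'}(2)$.

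From $\chi(\cO_X(t))=6t-3$ and \eqref{eq:hilb} we get $\chi(\omega_{Z'}(t))=ct-(c+1)$, that is,
\[ \deg Z'=c,\qquad \chi(\cO_{Z'})=c+1 . \]
Thus $Z'$ is not empty, and by \eqref{eq:red} it is not reduced. As $c\le2$, it must be a double structure on a line $L$, and $c=2$. The ideal of $L$ in $Z'$ is a line bundle on $L$ with Euler characteristic $3-1=2$, so we have an exact sequence
\[ 0\to\cO_L(1)\to\cO_{Z'}\to\cO_L\to0 . \]
Applying $\mathcal{E}xt^2(-,\omega_{\PP})$ gives a surjection $\omega_{Z'}\to\omega_L(-1)=\cO_L(-3)$. So the globally generated sheaf $\omega_{Z'}(2)$ has $\cO_L(-1)$ as a quotient, which is absurd.
\end{proof}

\section{Cohomology and sections of rank 2 bundles}\label{sec:bundles}

In this section $E$ is any rank 2 bundle on $\PP$ with
\[ c_1(E)=0,\qquad c_2(E)=c,\qquad H^1(E(-2))=0 . \]
By duality, $H^2(E(-2))=0$ as well. If moreover $H^0(E)=0$, which is equivalent to stability \cite[Lemma II.1.2.5]{OSS}, then $E$ is called an \emph{instanton bundle of charge $c$}. These are exactly the bundles that arise as the cohomology of a monad $\cO(-1)^{\oplus c}\to\cO^{\oplus 2c+2}\to\cO(1)^{\oplus c}$ with $c\geq1$ \cite{BH}. Those of charge 1 are the null-correlation bundles \cite[Lemma II.4.3.2]{OSS}.

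The conclusions of this section are classical; for charge 2, see \cite[Section 9]{H1}. We include proofs because they all come quickly from the next lemma.

\begin{Lemma}\label{lem:zeros}
Let $k\le1$ be such that $H^0(E(k-1))=0$, and let $Y$ be the zero scheme of a nonzero section of $E(k)$.
\begin{enumerate}
\item[(i)] If $k\le0$, then $Y$ is empty and $E\simeq\cO(k)\oplus\cO(-k)$.
\item[(ii)] If $k=1$, then $Y$ has degree $c+1$, it is supported on a disjoint union of lines, and it contains no plane curve of degree at least $2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The section vanishes on no surface. Hence $Y$ is a possibly empty curve of degree $c_2(E(k))=c+k^2$, and the Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\cO(-k)\to E\to I_Y(k)\to0
\end{equation}
is exact. Since $H^2(E(-2))=H^3(\cO(-k-2))=0$, we have $H^1(\cO_Y(k-2))\simeq H^2(I_Y(k-2))=0$. As $\dim Y\le 1$, it follows that
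\begin{equation}\label{eq:sub}
H^1(\cO_W(k-2))=0\quad\text{for every closed subscheme $W\subset Y$.}
\end{equation}
For $W=Y_{\rm red}$, this and \eqref{eq:red} give
\[ (2-k)\deg W\le\chi(\cO_W)\le\deg W . \]
If $k\le0$, then $W$ is empty, and \eqref{eq:koszul} splits because $H^1(\cO(-2k))=0$. If $k=1$, then equality holds, so $W$ is a disjoint union of lines. Finally, a plane curve $W$ of degree $m\ge2$ has $h^1(\cO_W(-1))=h^0(\cO_W(m-2))\ne0$, and is excluded by \eqref{eq:sub}.
\end{proof}

\begin{Prop}\label{prop:inst}
Either $E$ is a sum of line bundles, or it is an instanton bundle. In the second case $H^2(E(t))=H^3(E(t))=0$ for $t\ge-2$, and
\[ h^1(E)=2c-2,\qquad h^0(E(1))-h^1(E(1))=8-3c . \]
In particular, $c\ge1$ in that case.
\end{Prop}

\begin{proof}
If $H^0(E)\ne0$, apply Lemma \ref{lem:zeros}(i) to the least $k$ with $H^0(E(k))\neq0$.

Assume now that $H^0(E)=0$, and let $H$ be a plane. From $H^0(E(-1))=H^1(E(-2))=0$ we get $H^0(E|_H(-1))=0$. Therefore $H^1(E(t-1))$ injects into $H^1(E(t))$ for $t\le-1$, and so $H^1(E(t))=0$ for $t\le-2$. All the assertions now follow from \eqref{eq:RR}.
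\end{proof}

\begin{Prop}\label{prop:lines}
Let $E$ be an instanton bundle of charge $c\le2$. Then $E(1)$ has a section whose zero scheme is the disjoint union of $c+1$ lines. In addition:
\begin{enumerate}
\item[(i)] if $c=1$, then $E(1)$ is globally generated;
\item[(ii)] if $c=2$, then $E(1)$ has two sections $s,s'$ such that $s\wedge s'$ is an irreducible quadratic form.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{lem:zeros}(ii), the first claim only requires a section with reduced zero scheme.

If $c=1$, Proposition \ref{prop:inst} gives $H^1(E)=H^2(E(-1))=H^3(E(-2))=0$. So $E(1)$ is $0$-regular, hence globally generated, and its general section has a smooth zero scheme.

If $c=2$, then $h^0(E(1))\ge2$. Take linearly independent sections $s,s'$, and let $Y$ be the zero scheme of $s$. By \eqref{eq:koszul}, $q:=s\wedge s'$ is a nonzero quadratic form vanishing on $Y$. Suppose that $q=hh'$ with $h,h'$ linear. Let $H=\{h=0\}$, and define $Y'\subset Y$ by $I_{Y'}=(I_Y:h)$, so that
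\[ 0\to\cO_{Y'}(-1)\stackrel{h}{\longrightarrow}\cO_Y\to\cO_{Y\cap H}\to0 \]
is exact. Both $Y\cap H$ and $Y'\subset\{h'=0\}$ are planar subschemes of $Y$. By Lemma \ref{lem:zeros}(ii), their 1-dimensional parts have degree at most 1. This contradicts $\deg Y=3$, so $q$ is irreducible.

The quadric $Q=\{q=0\}$ therefore has at most one singular point. On its smooth locus $Q^\circ$, the sections $s,s'$ are proportional and have no common zero, since $q$ vanishes to order at least two at a common zero. So $s'/s$ defines a morphism $Q^\circ\to\mathbb{P}^1$. The zero scheme $Y_\lambda$ of $s'-\lambda s$ is contained in $Q$, and $Y_\lambda\cap Q^\circ$ is the fibre of this morphism over $\lambda$. By generic smoothness, for general $\lambda$ the curve $Y_\lambda$ is smooth outside at most one point. Having no embedded points, it is reduced.
\end{proof}

\section{Classification of degree 2 distributions}\label{sec:class}

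We now prove the direct part of the Theorem. Put $E=T_\sF$. By Lemma \ref{lem:c} and Proposition \ref{prop:quadric}, we have $c\le2$ and $H^1(E(-2))=0$. By Proposition \ref{prop:inst}, either $E$ splits, or it is an instanton bundle of charge 1 or 2, and hence stable. If $E$ splits, it is $\cO(1)\oplus\cO(-1)$ or $\cO\oplus\cO$, because $H^0(E(-2))=0$. This gives the four bundles in the list, with $c=-1,0,1,2$ respectively.

\subsection{The singular scheme}

The degree and genus of $Z$ are given by \eqref{eq:hilb}. In the first three cases $h^1(E)=0$. Then $h^1(I_Z)=0$ by \eqref{eq:coh}, so $h^0(\cO_Z)=1$ and $Z$ is connected.

Now let $c=2$. Choose a component of the Hilbert scheme that contains $Z$ and whose general member $W$ is a reduced curve. It is enough to show that $W$ is a flat limit of disjoint unions of a line and a twisted cubic.

We have $\deg W=4$ and $\chi(\cO_W)=2$, so $W$ is disconnected. By Proposition \ref{prop:quadric} and semicontinuity, $W$ lies on no quadric. A connected reduced curve of degree at most 2 is planar and has $\chi(\cO)=1$. If all the connected components of $W$ had degree at most 2, there would thus be exactly two of them, and $W$ would lie on a pair of planes. Hence $W=L\sqcup C$, where $L$ is a line and $C$ is a connected reduced curve of degree 3 with $H^1(\cO_C)=0$.

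It is well known that such a curve $C$ deforms to a twisted cubic; here is the argument. Having genus 0, the curve $C$ is not planar, and $h^0(\cO_C(1))=4$. So $H^1(I_C(1))=0$, and $I_C$ is 2-regular. Since $C$ is reduced and connected, we conclude that $H^1(I_C(t))=0$ for all $t$. Thus $I_C$ has a Hilbert--Burch resolution
\[ 0\to\cO(-3)^{\oplus2}\to\cO(-2)^{\oplus3}\to I_C\to0 . \]
Moving this matrix of linear forms to a general one deforms $C$ flatly to a twisted cubic, and being disjoint from $L$ is an open condition.

\subsection{Sub-foliations}

In cases (2a) and (2b), Proposition \ref{prop:lines} provides a section $s$ of $E(1)$ whose zero scheme $Y$ consists of $c+1$ skew lines. The cokernel of $\phi\circ s:\cO(-1)\to\TP$ is an extension of $I_Z(4)$ by $I_Y(1)$, so it is torsion free. Hence $\phi\circ s$ defines a foliation by curves tangent to $\sF$. It has degree 2, since its tangent sheaf is $\cO(-1)$, and it is singular along $Y$. This proves the direct part of the Theorem. \qed

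\begin{Obs}
``Singular along $Y$'' means that the singular scheme contains $Y$. In case (2b) it always contains a fourth line. Indeed, $Y$ is a divisor of class $(3,0)$ on a smooth quadric $Q$. On each line $M$ of the other ruling, $\phi\circ s$ is a section of $\TP(1)|_M\simeq\cO_M(3)\oplus\cO_M(2)^{\oplus2}$ with three zeros, so it is tangent to $M$. Thus $(\phi\circ s)|_Q$ is a section of $\cO_Q(3,1)$, and it vanishes on a line of class $(0,1)$ besides $Y$.
\end{Obs}

\begin{Obs}
The hypothesis on $Z$ cannot be dropped, since \cite{GJM} exhibits distributions of degree 2 with locally free tangent sheaf and $c=3$.
\end{Obs}

\section{Distributions with prescribed tangent sheaf}\label{sec:exist}

We turn to the converse part of the Theorem. As in \cite[Appendix]{CCJ}, the starting point is a standard Bertini type statement, see \cite[Teorema 2.8]{O}.

\begin{Lemma}\label{lem:bertini}
Let $E$ be a rank $2$ bundle on $\PP$ with $c_1(E)=0$. For $\phi\in\Hom(E,\TP)$, let $D(\phi)$ be the zero scheme of $\wedge^2\phi$.
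\begin{enumerate}
\item[(i)] If $\dim D(\phi)\le1$, then $\phi$ defines a distribution of degree $2$ with singular scheme $D(\phi)$.
\item[(ii)] If the global sections of $E^\vee\otimes\TP$ generate it over an open set $U$, then for general $\phi$ the scheme $D(\phi)\cap U$ is empty or smooth of dimension $1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), the Hilbert--Burch theorem \cite[Theorem 20.15]{E} says that $\phi$ is injective with cokernel $I_{D(\phi)}(4)$. For (ii), the evaluation map from $U\times\Hom(E,\TP)$ to the total space of $(E^\vee\otimes\TP)|_U$ is smooth. In that total space, the maps of rank 1 form a smooth subvariety of codimension 2, and the zero section has codimension $6>3$. Now apply generic smoothness to the projections of their preimages to $\Hom(E,\TP)$.
\end{proof}

The bundle $\TP(-1)$ is globally generated. In cases (1a), (1b) and (2a) so is $E(1)$, by Proposition \ref{prop:lines}(i) in the last case. Hence $E^\vee\otimes\TP\simeq E(1)\otimes\TP(-1)$ is globally generated. By Lemma \ref{lem:bertini}, each of these bundles is the tangent sheaf of a distribution with smooth singular scheme.

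For charge 2, we use the dimension count $10>8$ from the proof of \cite[Theorem 9.5]{CCJ}, but we only need it to control one point of one quadric.

\begin{Prop}\label{prop:exist}
Every instanton bundle $E$ of charge $2$ is the tangent sheaf of a codimension one distribution of degree $2$.
\end{Prop}

\begin{proof}
Take $s,s'$ as in Proposition \ref{prop:lines}(ii), and put $q=s\wedge s'$ and $Q=\{q=0\}$. Let $\sigma=(s,s'):\cO(-1)^{\oplus2}\to E$, and let $\tau:E\to\cO(1)^{\oplus2}$ be its adjugate, so that $\sigma\tau$ and $\tau\sigma$ are both multiplication by $q$. Consider the 8-dimensional subspace
\[ V:=\{\psi\tau \mid \psi\in\Hom(\cO(1)^{\oplus2},\TP)\}\subset\Hom(E,\TP). \]
Off $Q$ the map $\tau$ is invertible, so $V$ generates $E^\vee\otimes\TP$ there. By Lemma \ref{lem:bertini}(ii), a general $\phi\in\Hom(E,\TP)$ has $\dim(D(\phi)\setminus Q)\le1$. Since $Q$ is irreducible, it remains to find one morphism that is injective at one point of $Q$. A general $\phi$ will then be injective at that point too, so that $\dim D(\phi)\le 1$ and Lemma \ref{lem:bertini}(i) applies.

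The Euler sequence tensored with $E^\vee\simeq E$ gives an exact sequence
\[ 0\to H^0(E(1))^{\oplus4}\to\Hom(E,\TP)\to H^1(E)\to H^1(E(1))^{\oplus4}. \]
By Proposition \ref{prop:inst}, $\dim\Hom(E,\TP)\ge4\cdot2+2=10$. So we may choose $\phi_0\notin V$. If $\phi_0\sigma$ vanished on $Q$, we could write $\phi_0\sigma=q\psi$. Then $q\phi_0=\phi_0\sigma\tau=q\psi\tau$, and $\phi_0$ would lie in $V$. Hence $\phi_0\sigma$ is nonzero at some point $p\in Q$.

At $p$, both $\sigma$ and $\tau$ have rank 1, and $\phi_0$ is nonzero on the line $K=\operatorname{im}\sigma(p)=\ker\tau(p)$. The values at $p$ of the elements of $V$ are all the linear maps $E(p)\to T_p\PP$ that vanish on $K$. Adding a suitable one to $\phi_0$, we obtain a morphism that is injective at $p$.
\end{proof}

Finally, we realize case (2b) with a smooth singular scheme. The 1-form below is built from the linear syzygies of a curve, a method also used in \cite[Section 3.2]{GJM}.

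\begin{Ex}\label{ex:2b}
The quadrics
\[ q_0=z_1z_3-z_2^2,\qquad q_1=z_1z_2-z_0z_3,\qquad q_2=z_0z_2-z_1^2 \]
generate the ideal of a twisted cubic $C$, which is disjoint from the line $L=\{z_0=z_3=0\}$. They satisfy $z_0q_0+z_1q_1+z_2q_2=z_1q_0+z_2q_1+z_3q_2=0$. Therefore
\[ \omega=z_0q_0\,dz_0+(z_3q_0+z_0q_1)\,dz_1+(z_3q_1+z_0q_2)\,dz_2+z_3q_2\,dz_3 \]
is a section of $\Omega^1_{\PP}(4)$. Where $z_0$ or $z_3$ is a unit, its coefficients generate the ideal $(q_0,q_1,q_2)$. Near each point of $L$, one of $q_0,q_2$ is a unit, and the coefficients generate $(z_0,z_3)$. So the singular scheme is $L\sqcup C$. This is a smooth curve of degree 4, hence the tangent sheaf is locally free with $c=2$. By Section \ref{sec:class}, it is an instanton bundle of charge 2.
\end{Ex}

This completes the proof of the Theorem.

\end{document}
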